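\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\cost}{cost}
\newcommand{\emtext}[1]{\text{\em #1}}

\title{Almost down-closed constraints, and no others, give directed paths the edge-Erd\H os-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I determine all constraints on the numbers of edges of each colour under which directed $A$--$B$~paths have the edge-Erd\H os-P\'osa property. Whenever the property holds, it holds with a linear bound.
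\end{abstract}

\section{Introduction}

Menger's theorem rarely stays exact once the paths have to satisfy a side condition. For some conditions an approximate duality between packing and covering remains, and for others nothing remains at all. Short paths~\cite{LNP78} and long paths~\cite{MN84} are of the first kind, while even paths between two vertex sets are of the second kind~\cite{BHJ18}. For edge-disjoint paths such conditions have so far been examined one by one.

An \emph{$A$--$B$~path} is a path with at least one edge that starts in $A$, ends in $B$ and has no interior vertex in $A\cup B$. The two sets may overlap, and for $A=B$ we obtain the \emph{$A$-paths}. A type of path has the \emph{edge-Erd\H os-P\'osa property}, with \emph{bounding function}~$f$, if the absence of $k$ edge-disjoint paths of that type always implies that some set of at most $f(k)$ edges, a \emph{hitting set}, meets all of them. With vertices in place of edges we get the \emph{ordinary} Erd\H os-P\'osa property. The earlier result closest to this article is the following.

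\begin{theorem}[Heinlein and Ulmer~\cite{HU19}]\label{huthm}
For every $\ell$, the $A$--$B$~paths of length at least~$\ell$ in undirected graphs have the edge-Erd\H os-P\'osa property.
\end{theorem}

Digraphs are less well understood. Directed $A$-paths have the ordinary property~\cite{Kri05}. Bruhn, Heinlein and Joos~\cite{BHJ18} show that they lose it if they are required to be even or to visit a prescribed set, and they list the edge-property as open even without any side condition. One would like to know exactly which conditions are admissible. For the ordinary property in undirected graphs, there are characterisations of this sort for conditions given by labels from abelian groups~\cite{GHKOY,KY24}, and Gorsky, Hendrey and Huynh~\cite[Problem~1.1]{GHH26} ask for one that covers arbitrary sets of cycle lengths. I solve the characterisation problem for directed paths, for both properties and for all conditions that are expressed by counting edges.

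Let $\N=\{0,1,2,\ldots\}$, and let every edge carry one of the colours $1,\ldots,d$. The \emph{profile} of a path or cycle is the vector in $\N^d$ that records how many edges of each colour it has. Given $\Lambda\subseteq\N^d$, a \emph{$\Lambda$-path} is an $A$--$B$~path with profile in~$\Lambda$. This captures conditions on the length, on the weight under an abelian group labelling with finitely many labels, and on the number of visits to prescribed sets, as well as all their combinations.

Vectors are compared coordinatewise. A set is \emph{down-closed} if with any vector it contains all smaller ones, and it is \emph{almost down-closed} if it differs from a down-closed set in only finitely many vectors. The main result is:

\begin{theorem}\label{mainthm}
Let $\Lambda\subseteq\N^d$ be arbitrary.
\begin{enumerate}[\rm (i)]
\item If $\Lambda$ is almost down-closed, then $\Lambda$-paths in digraphs have the edge-Erd\H os-P\'osa property and the ordinary one, each with a bounding function $c_\Lambda(k-1)$, where $c_\Lambda$ is a constant.
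\item Otherwise they have neither property, even in acyclic digraphs with $A=B$.
\end{enumerate}
\end{theorem}

For instance, long paths with at most five red edges have both properties, whereas paths with exactly five red edges have neither. With a single colour we obtain the next statement. It includes the open case of directed $A$-paths.\footnote{Without a length constraint there is a shorter argument: combine the constant flow-cut gap of directed multiway cut~\cite{CM16,NZ01} with a random bipartition of $A$ and Menger's theorem.}

\begin{corollary}\label{lengthcor}
Directed $A$--$B$~paths with length in a set $L\subseteq\N$ have the edge-Erd\H os-P\'osa property if and only if $L$ is finite or cofinite. For paths of length at least $\ell\geq 1$, a bounding function is $6\ell\,16^\ell(k-1)$.
\end{corollary}

The dividing line is the same in undirected graphs for all the usual constraints. Write $\be_i$ for the $i$th unit vector. Call $\Lambda$ \emph{periodic} if there is an $m\geq 1$ such that $\bu\in\Lambda\Leftrightarrow\bu+m\be_i\in\Lambda$ for all $\bu$ and $i$ with $u_i\geq m$. Every Boolean combination of congruences and of bounds on numbers of edges is periodic.

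\begin{theorem}\label{undirthm}
If $\Lambda$ is almost down-closed, then $\Lambda$-paths in undirected graphs have the edge-Erd\H os-P\'osa property with a linear bounding function. If $\Lambda$ is periodic and not almost down-closed, then they do not have the edge-property.
\end{theorem}

My starting point is the single-vertex reduction in Bruhn's proof that even $A$-cycles have the edge-property~\cite{Bru19}. By a lemma of Bruhn and Heinlein~\cite{BH18}, he only needs to treat the cycles through a single vertex. He then trades the parity condition for a certificate, a theta graph, that remains valid however its paths are routed. This leaves him free to take the paths from Menger's theorem. In a digraph, the cycles through a single vertex become paths when the vertex is split. My proof for paths also has a certificate, namely a pair of disjoint sets, the first $\ell$ vertices of one path and the last $\ell$ vertices of another (Lemma~\ref{splicelem}). Read in the other direction, Theorem~\ref{mainthm} says precisely when the single-vertex strategy works for \emph{$\Lambda$-cycles}, the directed cycles with profile in~$\Lambda$.

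\begin{corollary}\label{cyclecor}
Let $\Lambda$ be almost down-closed. If a digraph has no $k$ edge-disjoint $\Lambda$-cycles and a vertex set $Z$ meets all its $\Lambda$-cycles, then so does a set of at most $c_\Lambda(k-1)|Z|$ edges. For every other $\Lambda$ there is no bound at all, even if $k=2$ and $|Z|=1$.
\end{corollary}

The proof of Theorem~\ref{mainthm}\,(i) rests on linear programming. I borrow two further ideas. The hitting set comes from a threshold rounding modelled on that of Chekuri and Madan~\cite{CM16} for directed multiway cut. For the packing, the two ends of a shortest long path are separated by colour-coding~\cite{AYZ95}, as in an algorithm of Fomin, Lokshtanov, Panolan, Saurabh and Zehavi~\cite{FLPSZ18} that finds one long path. The main new step is that this turns a constant share of a nearly optimal fractional packing into an acyclic network in which every rerouting respects the constraint.

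\medskip

As to the size of the hitting sets, linear growth in $k$ is clearly best possible. It is new already for Theorem~\ref{huthm}, where the bound of~\cite{HU19} comes from a nested recursion and is far from linear. I do not know whether the dependence on $\ell$ in Corollary~\ref{lengthcor} can be made polynomial. For the ordinary property of long paths, which is due to Montejano and Neumann-Lara~\cite{MN84}, it is linear. I also leave open whether the second part of Theorem~\ref{undirthm} extends to sets that are not periodic.

\section{All other constraints destroy the property}\label{secbreak}

I begin with the counterexamples. Graphs and digraphs are finite and loopless, and they may have parallel edges. In a digraph, paths and cycles are always directed.

Let $|\bu|$ be the sum of the entries of $\bu$, and let $\Lambda^\downarrow$ be the set of all $\bu\in\N^d$ with $\bu\leq\bv$ for some $\bv\in\Lambda$. Then $\Lambda$ is almost down-closed if and only if there is an integer $\ell\geq 1$ such that
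\begin{equation}\label{adc}
\emtext{every $\bu\in\Lambda^\downarrow$ with $|\bu|\geq\ell$ lies in $\Lambda$.}
\end{equation}
Indeed, \eqref{adc} makes $\Lambda^\downarrow\setminus\Lambda$ finite. Conversely, \eqref{adc} holds whenever $\Lambda$ agrees with a down-closed set on all $\bu$ with $|\bu|\geq\ell$.

\begin{proposition}\label{dirprop}
Suppose that $\Lambda$ is not almost down-closed. For every $r\geq 2$ there is a coloured acyclic digraph, with a set $A$ of sources and a set $B$ of sinks, in which any two $\Lambda$-paths share an edge, while every vertex set and every edge set that meets all $\Lambda$-paths has size at least $(r-1)/2$.
\end{proposition}

The construction follows the wall with a special boundary row in~\cite{Bru19}, and the similar examples for directed paths and cycles through prescribed vertices in~\cite{BHJ18,KK12}. What makes it work for every $\Lambda$ is that all paths which avoid the special row have the same profile.

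\begin{proof}
Start with the \emph{points} $(x,h)\in\{0,\ldots,2r\}^2$ with $x+h$ even, and with all edges from $(x,h)$ to $(x+1,h\pm1)$ between such points; see Figure~\ref{gridfig}. Replace each point $p$ by an edge $p^-p^+$, where $p^-$ inherits the incoming and $p^+$ the outgoing edges. Let $A$ consist of the vertices $(0,h)^-$ and $B$ of the vertices $(2r,h)^+$. Call this digraph~$S$. Each of its $A$--$B$~paths has $4r+1$ edges. The points $(x,0)$ with $0<x<2r$ are \emph{special}.

Put $m=1$; another value will be used in the next proof. Since~\eqref{adc} fails for every~$\ell$, there are $\bu\leq\bv$ and a colour $i$ with $\bu\notin\Lambda$, $\bv\in\Lambda$ and $u_i\geq m(4r+1)$. Replace each edge of $S$ by a path of $m$ edges of colour~$i$. Then lengthen the path from $p^-$ to $p^+$ by further edges, of total profile $\bu-m(4r+1)\be_i$ if $p^-\in A$, and of total profile $\bv-\bu$ if $p$ is special.

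An $A$--$B$~path without a special point has profile $\bu$. So every $\Lambda$-path visits a point of height $h=0$. Given two $\Lambda$-paths, consider the difference of their heights as a function of $x$. It is even, changes by at most~$2$ in each step, is somewhere $\leq 0$ and is somewhere $\geq 0$. Hence it vanishes for some~$x$. The two paths then visit a common point, and thus share an edge.

For $j=1,\ldots,r-1$, let $W_j$ be the $A$--$B$~path through the points $(x,|x-2j|)$. It visits exactly one special point, so its profile is $\bv\in\Lambda$. A point $(x,h)$ lies on $W_j$ only if $2j=x\pm h$. Therefore no vertex and no edge lies on more than two of these $r-1$ paths.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.35cm]
\draw[line width=5pt,black!25] (0,2)--(2,0)--(8,6);
\draw[line width=5pt,black!25] (0,6)--(6,0)--(8,2);
\foreach \x in {1,3,5,7}{\foreach \h in {1,3,5,7}{
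  \draw[thick] (\x-1,\h-1)--(\x+1,\h+1);
  \draw[thick] (\x-1,\h+1)--(\x+1,\h-1);
  \filldraw[fill=white] (\x,\h) circle (2pt);}}
\foreach \x in {0,2,4,6,8}{\foreach \h in {0,2,4,6,8}{
  \filldraw[fill=white] (\x,\h) circle (2pt);}}
\foreach \x in {2,4,6}{\fill (\x,0) circle (2.6pt);}
\node at (-0.8,4) {$A$};
\node at (8.8,4) {$B$};
\end{tikzpicture}
\caption{The points for $r=4$, with edges directed to the right. Special points are black; $W_1$ and $W_3$ are grey.}\label{gridfig}
\end{figure}

In this digraph the $(A\cup B)$-paths are the same as the $A$--$B$~paths. This proves Theorem~\ref{mainthm}\,(ii).

\begin{proposition}\label{undirprop}
If $\Lambda$ is periodic and not almost down-closed, then $\Lambda$-paths in undirected graphs do not have the edge-Erd\H os-P\'osa property.
\end{proposition}
\begin{proof}
Carry out the same construction with $m$ as in the definition of periodic, and forget the directions. Because of the paths $W_j$, a hitting set still needs at least $(r-1)/2$ edges.

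An undirected $A$--$B$~path in $S$ has at least $4r+1$ edges, and exactly one of them is incident with~$A$. If the path avoids the special points, its profile in the final graph is therefore $\bu+jm\be_i$ for some $j\geq 0$, and this vector is not in~$\Lambda$. So again every $\Lambda$-path visits a special point.

The graph has maximum degree~$3$, and the vertices of $A\cup B$ have degree~$1$. Two edge-disjoint $A$--$B$~paths are thus disjoint. Moreover, the graph is drawn without crossings in a rectangle, with $A$ on the left, $B$ on the right and the special points on the bottom side. Of two disjoint $A$--$B$~paths, the one that starts higher cannot reach a special point, as it would then separate the start of the other from~$B$. Hence there are no two edge-disjoint $\Lambda$-paths.
\end{proof}

\section{Notation and simple lemmas}

For a vertex $v$ of a path $P$, we write $Pv$ for the part of $P$ up to $v$ and $vP$ for the part from $v$ on. The length of $P$ is $|P|$. A function on the edges is extended to paths and edge sets by summation.

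Fix an integer $\ell\geq 1$ and a digraph with vertex sets $A$ and $B$. For a path $P$, let $X_P$ be the set of its first $\ell$ vertices and $Y_P$ the set of its last $\ell$ vertices. If $P$ has fewer than $\ell$ vertices, both sets are $V(P)$. A \emph{finish from $v$} is a path, possibly without edges, that starts in $v$, ends in $B$ and meets $A\cup B$ only in its last vertex.

A concatenation of two paths may collapse to something short when its cycles are removed. The first lemma gives a certificate against this that ignores the middle of the paths. In this it resembles the theta graph in~\cite{Bru19}.

\begin{lemma}\label{splicelem}
Let $P$ be an $A$--$B$~path of length at least $\ell$, let $v\in V(P)$, and let $Q$ be a finish from $v$ with $X_P\cap Y_Q=\emptyset$. Then $Pv\cup Q$ contains an $A$--$B$~path of length at least~$\ell$.
\end{lemma}
\begin{proof}
Let $u$ be the first vertex of $P$ that lies on $Q$. Then $Pu\cup uQ$ is a path from $A$ to $B$ in $Pv\cup Q$. Each of its interior vertices is an interior vertex of $P$ or a vertex of $Q$ other than the last, so it lies outside $A\cup B$. If $u\notin X_P$ then $|Pu|\geq\ell$. Otherwise $u\notin Y_Q$, and $|uQ|\geq\ell$.
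\end{proof}

The other three lemmas are standard. The next one is a weak form of the skew set-pair inequality; see Frankl~\cite{Fra82} and Tuza~\cite{Tuz87}.

\begin{lemma}\label{pairlem}
Let $X_1,\ldots,X_t$ and $Y_1,\ldots,Y_t$ be sets of size at most $\ell$ such that $X_i\cap Y_i=\emptyset$ for all $i$, and $Y_i\cap X_j\neq\emptyset$ for all $i<j$. Then $t\leq 4^\ell$.
\end{lemma}
\begin{proof}
Let $R$ be a uniformly random subset of the ground set. The $t$ events ``$X_i\cap R=\emptyset$ and $Y_i\subseteq R$'' exclude each other, and each has probability at least~$4^{-\ell}$.
\end{proof}

We use Menger's theorem in its augmenting form.

\begin{lemma}\label{mengerlem}
Let $Q_1,\ldots,Q_t$ be edge-disjoint paths in a digraph $H$ that lead from vertices $x_1,\ldots,x_t$, not necessarily distinct, to a set $B$. There is a set $C$ of at most $t$ edges with the following property: if $H-C$ contains a path from a vertex $x$ to $B$, then $H$ contains $t+1$ edge-disjoint paths to $B$ that start in $x_1,\ldots,x_t,x$, respectively.
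\end{lemma}
\begin{proof}
Obtain $H^*$ from $H$ by reversing the edges of $Q_1,\ldots,Q_t$. Let $U$ be the set of vertices from which $B$ cannot be reached in $H^*$, and let $C$ be the set of edges of $H$ that leave~$U$. No edge of $H^*$ leaves $U$. Hence every edge of $C$ lies on some $Q_i$, and no $Q_i$ enters~$U$. This gives $|C|\leq t$.

If $H-C$ contains a path from $x$ to $B$, then $x\notin U$, so $H^*$ contains such a path $Q$ as well. Take the symmetric difference of $\bigcup_iE(Q_i)$ and the set of edges of $H$ that correspond to~$Q$. In this edge set, the out-degree of any $v\notin B$ exceeds its in-degree by the number of occurrences of $v$ among $x_1,\ldots,x_t,x$. Starting from each of these vertices in turn, we may therefore follow unused edges until we reach~$B$. The resulting trails contain the desired paths.
\end{proof}

A \emph{box} is a set $\{\bu\in\N^d:\bu\leq\bc\}$ with $\bc\in(\N\cup\{\infty\})^d$.

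\begin{lemma}\label{boxlem}
Every down-closed subset of $\N^d$ is a finite union of boxes.
\end{lemma}
\begin{proof}
By Dickson's lemma, the complement has finitely many minimal elements $\bv^1,\ldots,\bv^t$. A vector $\bu$ lies in the set if and only if there are coordinates $i_1,\ldots,i_t$ with $u_{i_j}<v^j_{i_j}$ for all~$j$. Each choice of $i_1,\ldots,i_t$ defines a box or the empty set.
\end{proof}

\section{Proof of the main theorem}

Most of this section deals with a single box. We fix a coloured digraph $D=(V,E)$, sets $A,B\subseteq V$, integers $k,\ell\geq 1$, a set $J$ of colours and a budget $\bb\in\N^J$, and we put $n=|\bb|$. Edges with a colour in $J$ are \emph{costly}, and $\cost(P)\in\N^J$ is the restriction of the profile of $P$ to~$J$. An $A$--$B$~path $P$ is \emph{good} if $|P|\geq\ell$ and $\cost(P)\leq\bb$. We work under the following assumptions, which will be justified at the end:
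\begin{gather}
\emtext{there are no $k$ edge-disjoint good paths;}\label{nok}\\
\emtext{every good path has length at least $2\ell$;}\label{verylong}\\
\emtext{every good path has cost exactly $\bb$.}\label{exact}
\end{gather}

Let $P=v_0v_1\ldots v_m$ be a good path. We call $x_P=v_\ell$ its \emph{pivot}, $Px_P$ its \emph{front} and $x_PP$ its \emph{rear}. The front has $\ell$ edges, and their tails form the set $X_P$. By~\eqref{verylong}, the pivot is an interior vertex of $P$, and $X_P\cap Y_P=\emptyset$.

Let $\tau^*$ be the minimum of $y(E)$ over all $y:E\to\mathbb R_{\geq0}$ with $y(P)\geq 1$ for every good path~$P$. A \emph{fractional packing} gives each good path a weight $\lambda_P\geq 0$ so that the paths through any one edge have total weight at most~$1$. By linear programming duality, $\tau^*$ is also the largest total weight of a fractional packing. We first bound the hitting set in terms of $\tau^*$, and then $\tau^*$ in terms of~$k$.

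\begin{lemma}\label{coverlem}
Some set of at most $(2\ell+2^{n+1}4^\ell)\,\tau^*$ edges meets every good path.
\end{lemma}
\begin{proof}
Let $y$ attain $\tau^*$. For a vertex $v$, a set $X$ of at most $\ell$ vertices and a vector $\br\in\N^J$ with $\br\leq\bb$, define
\[
\delta_{X,\br}(v)=\min\{y(Q): Q\text{ is a finish from $v$},\ X\cap Y_Q=\emptyset,\ \cost(Q)\leq\br\},
\]
where $\min\emptyset=\infty$. Let $\Delta(v)$ be the set of all finite values of $\delta_{X,\br}(v)$, as $X$ and $\br$ vary. We claim that
\begin{equation}\label{fewvalues}
|\Delta(v)|\leq 2^n4^\ell.
\end{equation}
There are $\prod_{j\in J}(b_j+1)\leq 2^n$ choices for $\br$. Fix one, and let $X_1,\ldots,X_t$ give strictly increasing finite values, attained by finishes $Q_1,\ldots,Q_t$. For $i<j$ the set $Y_{Q_i}$ meets $X_j$, since otherwise $Q_i$ would give a smaller value for~$X_j$. Lemma~\ref{pairlem} yields $t\leq 4^\ell$, which proves~\eqref{fewvalues}.

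Let $F$ be the set of edges $e$ with $y(e)\geq 1/(2\ell)$, so that $|F|\leq 2\ell\tau^*$. For $\theta\in[0,\frac12)$, let $F_\theta$ contain an edge $e$ with head $v$ if $\alpha\leq\theta<\alpha+y(e)$ for some $\alpha\in\Delta(v)$. If $\theta$ is uniformly random then, by~\eqref{fewvalues}, this happens with probability at most $2^{n+1}4^\ell y(e)$. We can thus fix $\theta$ with $|F_\theta|\leq 2^{n+1}4^\ell\tau^*$.

Let $P=v_0\ldots v_m$ be a good path that avoids $F$, and let $e_i$ be its edge from $v_i$ to $v_{i+1}$. We show that $P$ meets $F_\theta$. For $\ell\leq i\leq m$ put
\[
\alpha_i=\delta_{X_P,\,\bb-\cost(Pv_i)}(v_i).
\]
The trivial finish shows that $\alpha_m=0$. If a finish $Q$ attains $\alpha_\ell$ then, by Lemma~\ref{splicelem}, $Pv_\ell\cup Q$ contains a good path. So $y(Pv_\ell)+\alpha_\ell\geq 1$, which also holds if $\alpha_\ell=\infty$. As $P$ avoids $F$, we get $\alpha_\ell>\frac12$. Hence there is an $i$ with $\ell\leq i<m$ and $\alpha_{i+1}\leq\theta<\alpha_i$.

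Let $Q$ attain $\alpha_{i+1}$. Put $Q'=v_iQ$ if $v_i$ lies on $Q$, and otherwise let $Q'$ be $e_i$ followed by~$Q$. As $v_i$ is an interior vertex of $P$, the path $Q'$ is a finish from~$v_i$. The set $Y_{Q'}\subseteq Y_Q\cup\{v_i\}$ is disjoint from $X_P$, and
\[
\cost(Q')\leq\cost(e_i)+\cost(Q)\leq\bb-\cost(Pv_i).
\]
Therefore $\alpha_{i+1}\leq\theta<\alpha_i\leq y(Q')\leq\alpha_{i+1}+y(e_i)$, which means that $e_i\in F_\theta$.
\end{proof}

We turn to the packing. By~\eqref{exact}, every good path has exactly $n$ costly edges. Its \emph{type} consists of the sequence of their colours, in the order of the path, and of the number of costly edges in its front. There are at most $(n+1)d^n$ types.

\begin{lemma}\label{selectlem}
Let $\varepsilon>0$. There are a function $w:E\to\mathbb R_{>0}$, a fractional packing $\lambda$ and a set $\cP$ of good paths, all of the same type, such that
\begin{enumerate}[\rm (a)]
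\item $w(P)\geq 1$ for every good path $P$, with equality if $P\in\cP$;
\item $X_P\cap Y_{P'}=\emptyset$ for all $P,P'\in\cP$; and
\item $(n+1)d^n4^\ell\sum_{P\in\cP}\lambda_P\geq(1-\varepsilon|V|)\,\tau^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a fractional packing $\lambda$ that maximises $\sum_P(1-\varepsilon|P|)\lambda_P$. Comparison with a fractional packing of total weight $\tau^*$ shows that this sum, and hence also $\sum_P\lambda_P$, is at least $(1-\varepsilon|V|)\tau^*$.

An optimal solution of the dual program is a function $y:E\to\mathbb R_{\geq0}$ with $y(P)\geq 1-\varepsilon|P|$ for all good paths~$P$. By complementary slackness, equality holds if $\lambda_P>0$. Put $w(e)=y(e)+\varepsilon$ for every edge~$e$.

For a uniformly random set $R\subseteq V$, each good path $P$ satisfies $X_P\cap R=\emptyset$ and $Y_P\subseteq R$ with probability~$4^{-\ell}$. Fix an $R$ for which these paths carry at least a $4^{-\ell}$-fraction of the weight of~$\lambda$. Discard those of weight zero, group the others by type, and let $\cP$ be a group of largest weight.
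\end{proof}

Fix $\varepsilon$, $w$, $\lambda$ and $\cP$ as in the lemma, and let $\sigma_1,\ldots,\sigma_n$ be the colour sequence in the common type. For $P\in\cP$ and $v\in V(P)$, let $h_P(v)$ be the number of costly edges of~$Pv$.

\begin{lemma}\label{comparelem}
Let $P,P'\in\cP$, and let $v$ be a vertex of $P$ that lies on the rear of~$P'$. If $h_P(v)\leq h_{P'}(v)$, then $h_P(v)=h_{P'}(v)$ and $w(vP)\leq w(vP')$.
\end{lemma}
\begin{proof}
The path $Q=vP'$ is a finish, and $Y_Q\subseteq Y_{P'}$ is disjoint from $X_P$ by~(b). By Lemma~\ref{splicelem}, there is an $A$--$B$~path $T\subseteq Pv\cup Q$ of length at least~$\ell$. As $P$ and $P'$ have the same colour sequence, $\cost(Pv)\leq\cost(P'v)$. Thus $\cost(T)\leq\cost(P')=\bb$, and $T$ is good.

By~\eqref{exact}, $T$ has $n$ costly edges. Hence $n\leq h_P(v)+(n-h_{P'}(v))$, which gives the first assertion. The second follows from~(a), since
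\[
w(Pv)+w(vP)=1\leq w(T)\leq w(Pv)+w(vP').\qedhere
\]
\end{proof}

Let $H$ be the union of the rears of the paths in $\cP$. If $v$ lies on the rears of both $P$ and $P'$, then Lemma~\ref{comparelem} applies in at least one direction. It gives $h_P(v)=h_{P'}(v)$, and so it applies in both directions. For $v\in V(H)$ we may therefore define
\[
h(v)=h_P(v)\quad\text{and}\quad\varphi(v)=w(vP),
\]
where $P\in\cP$ is any path whose rear contains~$v$. Every edge $uv$ of $H$ lies on some rear, so $\varphi(v)<\varphi(u)$. If the edge is not costly then $h(v)=h(u)$. If it is costly then $h(v)=h(u)+1$, and its colour is $\sigma_{h(v)}$. Since there is only one type, $h$ takes the same value on all pivots.

\begin{lemma}\label{noreturnlem}
Let $P,P'\in\cP$ satisfy $\varphi(x_{P'})\leq\varphi(x_P)$. Then no path in $H$ that starts in $x_{P'}$ meets~$X_P$.
\end{lemma}
\begin{proof}
Suppose that such a path contains $u\in X_P$. Then $u$ lies on the rear of some $P''\in\cP$, and
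\[
h_P(u)\leq h(x_P)=h(x_{P'})\leq h(u)=h_{P''}(u).
\]
Lemma~\ref{comparelem} yields $w(uP)\leq\varphi(u)\leq\varphi(x_{P'})\leq\varphi(x_P)=w(x_PP)$. But $u$ comes before $x_P$ on $P$, and $w$ is positive.
\end{proof}

Consequently, we may reroute at will inside $H$:
\begin{equation}\label{reroute}
\begin{minipage}[c]{0.8\textwidth}\em
If $P\in\cP$ and $Q$ is a path in $H$ from $x_P$ to $B$, then the front of $P$ followed by $Q$ is a good path.
\end{minipage}
\end{equation}
Indeed, by Lemma~\ref{noreturnlem} with $P'=P$, this is a path, and its length is at least~$\ell$. Every vertex of $Q$ except the last is the tail of an edge of a rear, and hence lies outside $A\cup B$. Finally, the colours of the costly edges of the whole path form an initial segment of $\sigma_1,\ldots,\sigma_n$, so its cost is at most~$\bb$.

It remains to keep the fronts and the rerouted rears edge-disjoint. For this we choose the fronts in the order given by~$\varphi$.

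\begin{lemma}\label{packlem}
$\sum_{P\in\cP}\lambda_P\leq(\ell+1)(k-1)$.
\end{lemma}
\begin{proof}
Call $\cI\subseteq\cP$ \emph{linked} if for each $P\in\cI$ there is a path $Q_P$ in $H$ from $x_P$ to $B$, such that all these paths and all the fronts of the paths in $\cI$ are pairwise edge-disjoint. By~\eqref{reroute} and~\eqref{nok}, a linked set has at most $k-1$ elements.

Order $\cP$ so that $\varphi(x_P)$ is non-decreasing. Start with $\cI=\emptyset$, go through $\cP$ in this order, and add a path to $\cI$ whenever the result is linked. Let $\cI$ be the final set, with paths $Q_P$ as above, and let $K$ be the set of the $\ell|\cI|$ edges in its fronts. Apply Lemma~\ref{mengerlem} to the paths $Q_P$ in $H-K$ to obtain a set $C$ of at most $|\cI|$ edges. We prove that
\begin{equation}\label{meets}
\emtext{every path in $\cP$ has an edge in $K\cup C$.}
\end{equation}
This suffices, as $\lambda$ is a fractional packing and $|K\cup C|\leq(\ell+1)(k-1)$.

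Suppose that $P\in\cP$ avoids $K\cup C$. Then $P\notin\cI$, and the rear of $P$ is a path from $x_P$ to $B$ in $H-K-C$. By the choice of $C$, there are edge-disjoint paths in $H-K$ from $x_{P'}$ to $B$, one for each $P'\in\cI\cup\{P\}$. Let $\cI'$ be the set of those members of $\cI$ that precede $P$, and keep only the paths for $\cI'\cup\{P\}$. Each of them starts in a pivot $x_{P'}$ with $\varphi(x_{P'})\leq\varphi(x_P)$. By Lemma~\ref{noreturnlem} they avoid $X_P$, and thus they use no edge of the front of~$P$. They also avoid $K$, and so does the front of~$P$. Hence $\cI'\cup\{P\}$ is linked, and $P$ would have been added when its turn came. This proves~\eqref{meets}.
\end{proof}

Combining Lemma~\ref{packlem} with~(c) and letting $\varepsilon$ tend to~$0$, we obtain
\[
\tau^*\leq(n+1)d^n4^\ell(\ell+1)(k-1).
\]
By Lemma~\ref{coverlem}, assumptions \eqref{nok}--\eqref{exact} therefore imply that the good paths have a hitting set of size at most
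\begin{equation}\label{bound}
(2\ell+2^{n+1}4^\ell)(n+1)d^n4^\ell(\ell+1)(k-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Part~(ii) was proved in Section~\ref{secbreak}. Let $\Lambda$ be almost down-closed, and let $\ell$ be as in~\eqref{adc}.

For the edge-property, consider a digraph without $k$ edge-disjoint $\Lambda$-paths. As in~\cite{HU19}, we first dispose of paths of bounded length: we take a maximal set of edge-disjoint $\Lambda$-paths of length less than $2\ell$ and delete their edges. These are at most $2\ell(k-1)$ edges, and afterwards every $\Lambda$-path has length at least~$2\ell$.

By Lemma~\ref{boxlem}, $\Lambda^\downarrow$ is a finite union of boxes, which we treat one after the other. For the box given by $\bc$, let $J$ be the set of colours $j$ with $c_j<\infty$. Go through the finitely many $\bb\in\N^J$ with $b_j\leq c_j$ for all $j\in J$, in order of non-decreasing~$|\bb|$. In each step, delete a smallest hitting set for the paths that are good with respect to $J$ and~$\bb$. By~\eqref{adc} these are $\Lambda$-paths, so \eqref{nok} and~\eqref{verylong} hold at the start of the step. So does~\eqref{exact}, because a good path of smaller cost would have been destroyed in an earlier step. The number of edges deleted in the step is thus bounded by~\eqref{bound}.

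Every $\Lambda$-path of length at least $\ell$ is good in one of the steps, so no $\Lambda$-path survives. The number of steps, as well as $\ell$ and the values of $n$, depend only on~$\Lambda$. This gives the edge-property with a bound that is a constant multiple of $k-1$.

For the ordinary property we use two new colours. Split every vertex $v$ into an edge $v^-v^+$, of colour $d+2$ if $v\in A\cup B$ and of colour $d+1$ otherwise. Add vertices $s,t$ and edges $sa^-$ and $b^+t$ of colour $d+1$, for all $a\in A$ and $b\in B$. The $s$--$t$~paths correspond to the paths of the old digraph that start in $A$ and end in~$B$. If such a path has profile $\bu$ and contains $j$ vertices of $A\cup B$, then the $s$--$t$~path has profile $(\bu,|\bu|+3-j,j)$. The old path is an $A$--$B$~path exactly if $j=2$, and $j<2$ forces $|\bu|=0$. Hence the old $\Lambda$-paths correspond to the $s$--$t$~paths with profile in
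\begin{align*}
&\{(\bu,q,j):\bu\in\Lambda^\downarrow,\ j\leq 2,\ |\bu|+q+j\geq 2\ell+3\}\\
&\qquad\cup\ \{(\bu,|\bu|+1,2):\bu\in\Lambda,\ |\bu|<\ell\}.
\end{align*}
This set is almost down-closed, so the edge version applies to it. Edge-disjoint $s$--$t$~paths give disjoint paths in the old digraph. An edge hitting set gives a vertex hitting set if we replace each edge by a vertex $v$ such that $v^-$ or $v^+$ is one of its ends.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lengthcor}]
The almost down-closed subsets of $\N$ are the finite and the cofinite ones. For $L=\{\ell,\ell+1,\ldots\}$ the proof above has a single step, with $J=\emptyset$ and $n=0$. In total it deletes at most
\[
\bigl(2\ell+(2\ell+2\cdot4^\ell)4^\ell(\ell+1)\bigr)(k-1)\leq 6\ell\,16^\ell(k-1)
\]
edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undirthm}]
The second part is Proposition~\ref{undirprop}. For the first, let $\ell$ be as in~\eqref{adc}. We use the usual gadget: each edge $e=uv$ is replaced by two new vertices $e^-,e^+$, a directed edge $e^-e^+$ with the colour of $e$, and directed edges $ue^-$, $ve^-$, $e^+u$, $e^+v$ of colour~$d+1$. Undirected $A$--$B$~paths of profile $\bu$ correspond to directed $A$--$B$~paths of profile $(\bu,2|\bu|)$. Apply Theorem~\ref{mainthm} to the almost down-closed set
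\[
\{(\bu,q):\bu\in\Lambda^\downarrow,\ |\bu|+q\geq 3\ell\}\ \cup\ \{(\bu,2|\bu|):\bu\in\Lambda,\ |\bu|<\ell\}.
\]
Every $A$--$B$~path through the gadget of $e$ uses $e^-e^+$, so edge-disjoint directed paths give edge-disjoint undirected ones. In a hitting set, we replace each edge of the gadget of $e$ by~$e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cyclecor}]
Following~\cite{Bru19,BH18}, we treat each $z\in Z$ separately. Split $z$ into a vertex $s$ with the outgoing edges of $z$ and a vertex $t$ with the incoming ones. The $\Lambda$-cycles through $z$ become the $\Lambda$-paths for $A=\{s\}$ and $B=\{t\}$. By Theorem~\ref{mainthm}, at most $c_\Lambda(k-1)$ edges meet all of them. The union of these $|Z|$ edge sets meets every $\Lambda$-cycle.

If $\Lambda$ is not almost down-closed, take the digraph of Proposition~\ref{dirprop} and identify $A\cup B$ to a single vertex~$z$. The cycles of the resulting digraph are the former $A$--$B$~paths. They all contain $z$, no two $\Lambda$-cycles are edge-disjoint, and at least $(r-1)/2$ edges are needed to meet all $\Lambda$-cycles.
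\end{proof}

\end{document}
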